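# Beating List Scheduling for Online Parallel Task Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Parallel Task Scheduling (PTS), every job occupies a prescribed number of identical machines for a prescribed time, and the makespan is to be minimized. We study the online problem, in which jobs become known at their release dates and cannot be preempted. List scheduling is 2-competitive for this problem. To our knowledge, no better ratio for an arbitrary number of machines has been obtained since this was shown more than twenty years ago, even with randomization and unlimited computation.

We prove that 2 is not the optimal ratio. There is an absolute constant $\delta>0$ and a randomized online algorithm whose expected makespan is at most $(2-\delta)\mathrm{OPT}$, for any number of machines and without restrictions on the jobs. If the optimal makespan is known in advance, a ratio below 2 is achieved deterministically. The improvement is qualitative: $\delta$ is very small, and the algorithms solve NP-hard subproblems.

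## 1 Introduction

An instance of PTS with release dates consists of $m$ identical machines and a finite set $\mathcal J$ of jobs. Job $j$ has a release date $r_j\ge 0$, a processing time $p_j>0$ and a machine requirement $q_j\le m$. A schedule $\sigma$ gives each job a starting time $\sigma(j)\ge r_j$. The job then runs during $[\sigma(j),C_j)$, where $C_j=\sigma(j)+p_j$. The jobs running at any one time may require at most $m$ machines in total, and the machines of a job need not be adjacent. The makespan is $\max_j C_j$, and $\mathrm{OPT}$ is its minimum over all schedules.

The scheduler of a computing cluster does not see this input in advance. In the *online* problem, job $j$ is revealed at time $r_j$, together with $p_j$ and $q_j$. The algorithm may leave machines idle, but it cannot interrupt or restart a job. It is *$\rho$-competitive* if its expected makespan on every fixed instance is at most $\rho\cdot\mathrm{OPT}$.

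Two classical methods reach $\rho=2$. List scheduling starts a job whenever one fits. Batching repeatedly runs an optimal schedule of all waiting jobs. The bound is tight for both, and we ask whether any online algorithm does better.

### 1.1 Related work

For offline PTS, the 2-approximation of Garey and Graham [4] has long been surpassed. Jansen [5] gave a $(3/2+\varepsilon)$-approximation, and no ratio below $3/2$ is possible unless P = NP (see [7]). Jansen and Rau [6] obtained makespan $(1+\varepsilon)\mathrm{OPT}+p_{\max}$. Edler, Jansen, Ohnesorge and Pirotton [3], whose paper is our starting point, obtained $\frac43\mathrm{OPT}+p_{\max}$ in time $O(n\log n)$. These algorithms need the entire input.

For the online problem, Naroska and Schwiegelshohn [8] and Johannes [7] proved that list scheduling is 2-competitive; the precise ratio on $m$ machines is $2-1/m$. Johannes also showed that no priority order gives a constant below 2. The batching method of Shmoys, Wein and Williamson [10] turns an offline $\rho$-approximation into a $2\rho$-competitive algorithm, so even an exact offline algorithm gives only 2 in this way. If processing times stay hidden until completion, then 2 is optimal for large $m$, even for randomized algorithms [10].

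Better ratios are known for restricted machine requirements. If all $q_j=1$, Chen and Vestjens [2] showed that starting the longest waiting job is $3/2$-competitive, and they proved a deterministic lower bound of $1.347$. For preemptive schedules, Sgall and Woeginger [9] characterized the sets of machine requirements that admit a 1-competitive algorithm.

| Ratio for arbitrary $m$ | Algorithm | Source |
|---|---|---|
| $2$ | batching with an exact offline algorithm | [10] |
| $2$ | list scheduling | [7, 8] |
| $2-10^{-15}$ | deterministic, $\mathrm{OPT}$ known | Theorem 1.2 |
| $2-10^{-49}$ | randomized | Theorem 1.1 |

*Table 1: Online algorithms for PTS with release dates.*

### 1.2 Our contribution

**Theorem 1.1.** *There is a randomized $(2-\delta)$-competitive online algorithm for PTS with release dates, where $\delta=10^{-49}$.*

The constant does not depend on $m$, on the number of jobs or on their sizes. Thus the optimal competitive ratio stays bounded away from 2 as $m$ grows. Together with the lower bound of [10], this shows that knowing the processing times strictly helps for parallel jobs.

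Most of the work lies in the following deterministic result.

**Theorem 1.2.** *Let $\alpha=10^{-15}$. There is a deterministic online algorithm that, given a number $T\ge\mathrm{OPT}$, starts no job before time $\alpha T$ and completes all jobs by time $(2-\alpha)T$.*

Guessing $T$ by doubling would lose far more than $\alpha$. We show instead that batching comes close to ratio 2 only if the length of one of its batches almost equals $\mathrm{OPT}$. Running the algorithm of Theorem 1.2 with a small probability, with the batch length as the guess, then gives Theorem 1.1.

Both theorems concern the competitive ratio only. The algorithms compute optimal offline schedules, so they do not run in polynomial time, and we have not optimized the constants. We do not obtain a deterministic ratio below 2 when $T$ is unknown.

## 2 Notation and Preliminaries

We divide all machine requirements by $m$. From now on the capacity is 1, and $q_j\in(0,1]$ is arbitrary.

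### 2.1 Notation

We call $q_j$ the *width* and $p_j$ the *length* of job $j$. For a set $S$ of jobs, $q(S)$ and $p(S)$ are the corresponding sums. The *area* of $j$ is $p_jq_j$. A job is

- *big* if $q_j>1/2$,
- *medium* if $1/3<q_j\le 1/2$,
- *narrow* if $q_j\le 1/3$.

It is *long* if $p_j>1/2$.

Throughout, $\sigma$ is the schedule of the algorithm, and $u(t)$ is the total width that it runs at time $t$. Job $j$ is *waiting* during $[r_j,\sigma(j))$. We write $|X|$ for the measure of a set $X$ of times.

In Sections 2 and 3 we scale time so that $T=1$. We fix a schedule $\sigma^*$ of makespan at most 1, which is unknown to the algorithm. Its idle area is
$$\nu=1-\sum_j p_jq_j\ \ge 0 .$$
Since $r_j+p_j\le1$, all jobs are known at time 1.

**Observation 2.1.**

1. *The schedule $\sigma^*$ runs job $j$ throughout $[1-p_j,\ r_j+p_j)$. In particular, it runs all long jobs at time $1/2$, so their total width is at most 1.*
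2. *If $\sigma^*$ runs a fixed set of non-big or big jobs of total width $x$ throughout an interval of length $y$, then the other big jobs of width greater than $1-x$ have total length at most $1-y$.*

*Proof.* Job $j$ starts by time $1-p_j$ and ends no earlier than $r_j+p_j$. The big jobs in the second statement run one at a time and outside the interval. ∎

### 2.2 Preliminaries

The following lemma refines the list scheduling argument of Garey and Graham [4]. It allows some jobs to be running initially.

**Lemma 2.2.** *Suppose that at time $H$ all jobs are released and the unprocessed area is $R$. Complete the schedule by list scheduling, and let $H+L$ be its makespan. Then either $u\ge1/2$ throughout $[H,H+L)$, or there is a nonempty set $S$ of width $x<1/2$ with the following properties. Let $[s,f)$ be the interval from time $H$ on in which all jobs of $S$ run, and let $z=f-s>0$.*

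1. *We have $u\ge x$ on $[s,f)$ and $u>1-x$ on the rest of $[H,H+L)$. Hence*
$$R\ \ge\ \tfrac L2+(\tfrac12-x)(L-2z).\tag{1}$$
2. *We have $H+L\le f+\beta$, where $\beta$ is the total remaining length, at time $H$, of the jobs wider than $1-x$.*

*Proof.* Let $u$ attain its minimum $x$ on $[H,H+L)$ at time $t'$, and assume $x<1/2$. Let $S$ be the set running at $t'$. During $[H,s)$ some job of $S$ is waiting and does not fit, so $u>1-x$.

At a time in $[f,H+L)$, some job of $S$ has ended. By the minimality of $x$, a job outside $S$ must be running. This job was waiting at $t'$, so it is wider than $1-x$. Both statements follow. ∎

## 3 Algorithm for a Known Makespan Bound

In this section we prove Theorem 1.2. We use the constants
$$\varepsilon=10^{-6},\qquad \kappa=10^{-8},\qquad \alpha=10^{-15}.$$

### 3.1 Outline and Techniques

At time 1 the algorithm knows the whole instance and can complete its schedule optimally. Its task until then is to leave work that takes less than one further time unit. We use two ways to ensure this.

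The first is by area. If clearly more than $1/2$ of area has been processed and the long jobs have started early enough, Lemma 2.2 applies. In the spirit of the area deficit of [3], we track
$$\operatorname{gain}(t)=\int_0^t u(t')\,dt'-\frac t2 .$$

The second is by replaying $\sigma^*$. If all jobs released by time $\alpha$ have started, the replay can skip the interval $[0,\alpha)$. For this, the jobs still running at time 1 must fit beside the replay.

The two ways complement each other. A running job that waited briefly fits beside a suitably rotated replay. A running job that waited for a long time shows that the machines were well used in the meantime.

The algorithm has two stages. The *opening* either solves the instance directly, or hands over to the *main stage* at a time $h$ with a parameter $\theta$. Given $\theta$, we call a job *wide* if its width exceeds $1/2+\theta$.

**Properties 3.1 (State at the handover).** We have $\alpha<h\le0.07$ and $\theta\in\{0,\kappa\}$, and:

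- **(P1)** $\operatorname{gain}(h)+\nu\ge\theta+2\alpha$.
- **(P2)** A possibly empty sequence of wide jobs, the *column*, is scheduled back to back from time $\alpha$. It contains every wide job that is released by time $\alpha$ or started before time $h$. A column job that starts at time $h$ or later is no wider than any of its predecessors.

By (P2), the column can always continue, because each job takes over machines of its predecessor. We first show that these properties suffice, and then construct the opening.

### 3.2 The Main Stage

**Algorithm 1 (Main stage).**

1. From time $h$ on, continue the column. Whenever the longest waiting non-wide job fits, start it, breaking ties in a fixed order. Call a time $t\ge h$ *calm* if, after these starts, no non-wide job is waiting and no column job is running.
2. Suppose the first calm time $t_0$ satisfies $t_0<1$. Call a job *late* if it is running at $t_0$ and ends after time 1. Let $B$ be the total length of the wide jobs waiting at $t_0$. Let $\lambda\ge0$ be the least number such that
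$$\sigma(j)-r_j\le 1-t_0+\lambda\quad\text{for every late job } j .$$
   - If $\lambda=0$ or $\lambda+B\le t_0-\alpha$, then *halt*: start nothing more before time 1, and then complete the schedule optimally.
   - Otherwise keep following step 1. In addition, at every calm time from $t_0$ on, start a waiting wide job if one fits.
3. If the algorithm has not halted, complete the schedule optimally at time $H=1+\alpha$.

If $t_0<1$ and the algorithm does not halt, then some job has waited longer than $1-t_0$ by time $t_0$. In that case $t_0>1/2$.

**Lemma 3.2.** *If Algorithm 1 halts, its makespan is at most $2-\alpha$.*

*Proof.* The column has ended by time $t_0$. So every unstarted job is either released after $t_0$, or is a wide job that was released after $\alpha$ and is waiting at $t_0$.

Let $U$ be the set of unstarted jobs that $\sigma^*$ completes by time $t_0$. At most one further unstarted job $J$ starts before $t_0$ in $\sigma^*$. Put $e=t_0-\sigma^*(J)$, or $e=0$ if there is no such job. All these jobs are wide, so
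$$p(U)+e\le\min\{B,\ t_0-\alpha\}.$$

We describe one possible completion. From time $1+\lambda$, replay the interval $[t_0-e,1)$ of $\sigma^*$ on the unstarted jobs outside $U$. Then run the jobs of $U$ one after another.

To check feasibility, consider a late job $j$ with $z_j=C_j-1-\lambda>0$. We have $1-p_j<\sigma(j)\le t_0$ and
$$r_j+p_j=C_j-(\sigma(j)-r_j)\ge t_0+z_j .$$
So $\sigma^*$ runs $j$ throughout $[t_0,t_0+z_j)$. In particular, $j$ is finished when the replay ends.

Now look at the moment $y$ time units into the replay. Job $j$ is still running only if $y<z_j$. If $y<e$, the running jobs are $J$ and such late jobs, and $\sigma^*$ runs all of them at time $t_0$. If $y\ge e$, then $\sigma^*$ runs all running jobs at time $t_0+y-e$. So the completion is feasible.

Its makespan is at most $2-t_0+\lambda+\min\{B,t_0-\alpha\}$. Under either halting condition this is at most $2-\alpha$. ∎

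For the rest of this subsection, assume that the algorithm does not halt. Let $R$ be the unprocessed area at time $H$. Call a time $t\in[h,1)$ *sparse* if $u(t)<1/2-\theta$, and let $Z$ be the set of sparse times.

If a non-wide job is waiting, then the longest such job does not fit, so $u>1/2-\theta$. If a wide job is running, then $u>1/2$. Hence every sparse time is calm, and $Z\subseteq[t_0,1)$.

**Lemma 3.3.** *At least one of the following holds.*

1. $R\le 1/2-2\alpha$.
2. *We have $Z\neq\emptyset$, $\lambda<h$ and $|[t_0,1)\setminus Z|<h$. Moreover, $R\le 1/2-2\alpha+dh$, where $d=1/2-\min_{t\in Z}u(t)$.*

*Proof.* Suppose that for some $D\ge0$ we have
$$\int_h^1u\ \ge\ (1-h)(\tfrac12-\theta)-D.\tag{2}$$
The total area is $1-\nu$, so (P1) gives
$$R\le \tfrac12-\nu-\operatorname{gain}(h)+\theta+D\le\tfrac12-2\alpha+D .$$
If $Z=\emptyset$, then (2) holds with $D=0$.

Otherwise $t_0<1$ and $\lambda>0$. Take a late job $i$ that waited exactly $1-t_0+\lambda$. It is not wide, since $t_0$ is calm. Let $W=[\max\{r_i,h\},\sigma(i))$. Then
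$$|W|\ge1-t_0+\lambda-h.\tag{3}$$
For $t'\in W$, let $j$ be the longest waiting non-wide job at $t'$. Then $p_j\ge p_i$ and $u(t')+q_j>1$. Job $j$ starts in $(t',t_0]$, so it is running at every time $t$ with $t_0\le t\le t'+p_i$. For all these times,
$$u(t')+u(t)>1.\tag{4}$$

For $t\in Z$ put $y=|Z\cap[t,1)|$. If $y\le|W|$, match $t$ with $t'=\sigma(i)-y\in W$. This matching is injective and preserves measure. Since $i$ is late, we have $t\le1-y<t'+p_i$, so (4) applies. Thus $u$ has average at least $1/2$ on the matched times.

If $|Z|\le|W|$, all sparse times are matched, and (2) holds with $D=0$.

If $|Z|>|W|$, then (3) gives
$$0\le1-t_0-|Z|<1-t_0-|W|\le h-\lambda .$$
So $\lambda<h$ and $|[t_0,1)\setminus Z|<h$. The unmatched sparse times have measure $|Z|-|W|<h$, and (2) holds with $D=dh$. ∎

Next we bound the starting times of long jobs.

**Lemma 3.4.** *Let $k$ be a long non-wide job and let $r=\max\{r_k,h\}$. Then $\sigma(k)<H$. If $\sigma(k)>r+1/2$, then the column is running throughout $[\alpha,\sigma(k))$, and*
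$$\sigma(k)\le\alpha+2-2\min\{p_k,\ \sigma(k)-r\}.$$

*Proof.* Note that $r<1/2$. Suppose $k$ is waiting at a time $t\in[r+1/2,H)$. Let $S'$ consist of the non-wide jobs running at $t$ and the longest waiting non-wide job.

A job of $S'$ that started before $r$ has length greater than $t-r\ge 1/2$. Every other job of $S'$ has length at least $p_k$. So the least length $p_0$ in $S'$ satisfies $p_0>1/2$ and $p_0\ge\min\{p_k,t-r\}$.

By Observation 2.1, $q(S')\le1$. Since the waiting job of $S'$ does not fit, a wide job $J$ with $q_J+q(S')>1$ is running. Wide jobs outside the column start only at calm times after $1/2$, and no time in $[r,t]$ is calm. So $J$ belongs to the column.

Job $J$ is not long, because all long jobs fit together. Hence it started after $t-1/2\ge h$, and by (P2) its predecessors are at least as wide as $J$. The schedule $\sigma^*$ runs $S'$ throughout $[1-p_0,p_0)$. By Observation 2.1, the column up to and including $J$ has length at most $2-2p_0$. Therefore
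$$t<\alpha+2-2p_0 .$$
There are only finitely many lengths $p_0>1/2$, so $t$ is bounded away from $H$, and $\sigma(k)<H$. The other claims follow by letting $t$ tend to $\sigma(k)$. ∎

**Lemma 3.5.** *Given Properties 3.1, Algorithm 1 has makespan at most $2-\alpha$.*

*Proof.* By Lemma 3.2 we may assume that it does not halt. It suffices to bound the makespan $C=H+L$ of the completion by list scheduling. We use the notation of Lemma 2.2. If $u\ge1/2$ throughout $[H,C)$, we put $x=1/2$ and $z=0$, so that (1) still holds.

**Case 1:** the first alternative of Lemma 3.3 holds and $z\le1/2$. If $L\ge2z$, then (1) gives $L\le2R\le1-4\alpha$. If $L<2z$, then (1) gives $R\ge L-z$, so $L\le1-2\alpha$. In both cases $C\le2-\alpha$.

**Case 2:** $z>1/2$. All jobs of $S$ are long and non-wide. Let $k$ be the shortest one and let $r=\max\{r_k,h\}$. The schedule $\sigma^*$ runs $S$ throughout $[1-p_k,p_k)$, so $\beta\le2-2p_k$. Hence
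$$C\le\sigma(k)+p_k+\beta\le\sigma(k)+2-p_k.\tag{5}$$

Suppose $\sigma(k)\le r+1/2$. Since $C_k\ge f>3/2$, we get $r+p_k>1$. This forces $r=h$ and $p_k>1-h$. Now (5) gives $C\le3/2+2h\le1.64$.

Suppose $\sigma(k)>r+1/2$. By Lemma 3.4, big jobs were running throughout $[\alpha,\sigma(k))$. All big jobs together have length at most 1, so $\beta\le1+\alpha-\sigma(k)$ and $C\le1+\alpha+p_k$. This suffices if $p_k\le0.9$. If $p_k>0.9$, then $r\le0.1$, and Lemma 3.4 gives
$$\sigma(k)\le\max\{0.2+\alpha,\ (2.2+\alpha)/3\}<0.74 .$$
By (5), $C<1.84$.

**Case 3:** the second alternative of Lemma 3.3 holds and $z\ge2h$. We first show that all jobs of $S$ are late. Consider a non-wide job $j$ that has not started by $t_0$. It is released after $t_0$, and before time 1 it waits only at non-sparse times.

- If $j$ starts before $H$, it waits less than $h+\alpha$. Then $C_j<H+h<f$.
- Otherwise it waits throughout $[r_j,1)$. Then $p_j\le 1-r_j<h<z$.

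In both cases $j\notin S$. So every $j\in S$ is late. Since $C_j\ge f$ and $\lambda<h$, we have
$$1-p_j\le t_0-(f-1)\qquad\text{and}\qquad r_j+p_j\ge t_0+(f-1)-h .$$
Thus $\sigma^*$ runs $S$ throughout an interval of length $2(f-1)-h$. Observation 2.1 and $f-1\ge 2h$ give
$$C\le f+1-2(f-1)+h=2-(f-1)+h\le2-h\le 2-\alpha .$$

**Case 4:** the second alternative of Lemma 3.3 holds and $z<2h$. We may assume $L\ge6h$. The algorithm did not halt, so $B>t_0-\alpha-\lambda>1/2-2h$.

Wide jobs run for less than $h+\alpha$ time units in $[t_0,H)$. So the jobs counted in $B$ have total remaining length at least $1/2-4h$ at time $H$. Each of them that is unfinished at $H$ was waiting at every sparse time and did not fit. Its width therefore exceeds $1/2+d$. Using Lemma 2.2, we obtain
$$R\ \ge\ \tfrac L2+d(\tfrac12-4h)-(\tfrac12-x)z .$$
Averaging this with (1), and using $h\le1/12$ and $L\ge3z$, gives
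$$R\ \ge\ \tfrac L2+d(\tfrac14-2h)+\tfrac12(\tfrac12-x)(L-3z)\ \ge\ \tfrac L2+dh .$$
By Lemma 3.3, $L\le1-4\alpha$, and so $C\le2-\alpha$. ∎

### 3.3 The Opening

#### 3.3.1 Many Big Jobs

The algorithm is idle until time $\alpha$. Then, as long as the current time is less than $\varepsilon$ and a job wider than $1/2+\kappa$ is waiting, it runs one such job alone. It first takes those released by time $\alpha$, in order of non-increasing width. Let $\tau\ge\alpha$ be the time at which this sequence ends.

**Lemma 3.6.** *If $\tau\ge\varepsilon$, then Properties 3.1 hold with $h=\varepsilon$ and $\theta=0$.*

*Proof.* We have $\operatorname{gain}(\varepsilon)\ge(\frac12+\kappa)(\varepsilon-\alpha)-\frac\varepsilon2\ge\kappa\varepsilon-\alpha=9\alpha$, which gives (P1). For (P2), extend the sequence by the remaining big jobs released by time $\alpha$, in order of non-increasing width. None of them is wider than a job already started. ∎

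From now on let $\tau<\varepsilon$ and $\theta=\kappa$. At time $\tau$ all machines are free and $\operatorname{gain}(\tau)\ge-\alpha/2$. The set $A$ of jobs waiting at $\tau$ contains no wide job. The opening will start no further wide job, so (P2) holds at any later handover.

A *profitable continuation* at time $t$ is a feasible way to start released non-wide jobs during an interval $[t,h)$, with $h\le0.07$, such that $\operatorname{gain}(h)\ge\varepsilon/10$. The jobs may run beyond $h$. Whenever the algorithm finds a profitable continuation, it follows it and hands over at $h$. Then (P1) holds, because $\varepsilon/10=10\kappa$. It is enough to try the constructions in the proofs below on all subsets of the released jobs.

The algorithm first looks for a profitable continuation at time $\tau$. Assume that there is none. Since $\varepsilon/6-\alpha/2\ge\varepsilon/10$, it follows that

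$$\text{no schedule of jobs from } A \text{ has } u\ge 2/3 \text{ throughout } [\tau,\tau+\varepsilon).\tag{6}$$

Define
$$V=\{j\in A: p_j\ge1-4\varepsilon\},\qquad F=\{j\in A\setminus V: q_j>1/3\}.$$

#### 3.3.2 A Light Backlog

**Lemma 3.7.** *If $q(V)<1/2-\kappa$ and $p(F)\le1-\tau$, the algorithm can complete all jobs by time $2-\alpha$ without the main stage.*

*Proof.* Start all jobs of $V$ at time $\tau$. Beside them, run the jobs of $F$ back to back in order of non-increasing width. They fit because they are not wide, and they end by time 1.

Add the other jobs of $A$, which are narrow, by list scheduling. While one of them waits, $u>2/3$. By (6), they all start by time $\tau+\varepsilon<2\varepsilon$. They are shorter than $1-4\varepsilon$, so they also end by time 1.

Start nothing else before time 1, and then complete the schedule optimally. All unstarted jobs are released after $\tau$, so one possible completion replays the interval $[\tau,1)$ of $\sigma^*$ on them.

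A job $j$ that is still running at time 1 belongs to $V$ and has remaining length $z_j=\tau+p_j-1>0$. The schedule $\sigma^*$ runs it throughout $[1-p_j,p_j)\supseteq[\tau,\tau+z_j)$. So the replay is feasible, and it ends by $2-\tau\le2-\alpha$. ∎

#### 3.3.3 A Heavy Backlog

In the remaining case, $A$ contains jobs of width about $1/2$ that $\sigma^*$ runs almost all the time. By running them, the algorithm can wait for further jobs while losing almost no gain.

**Lemma 3.8.** *If Lemma 3.7 does not apply, the algorithm can find a scale $\ell\in\{100\varepsilon,10^4\varepsilon\}$ and a set of* base jobs *in $A$, where $V$ may be treated as a single job, such that:*

1. *Every base job has width in $[1/2-\kappa,\ 0.55]$, and $\sigma^*$ runs at most one of them at a time. Their total length is at least $0.9$.*
2. *The schedule $\sigma^*$ runs a base job at all times of $[0,6\ell)$ outside a set of measure at most $\ell/10$.*
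3. *Either the narrowest base job is longer than $6\ell$, or all base jobs have width in $(1/2,\ 1/2+\kappa]$.*

*Proof.* Suppose $q(V)\ge1/2-\kappa$. Then $q(V)\le0.55$, since otherwise running $V$ until time $0.07$ would be profitable. The schedule $\sigma^*$ runs all of $V$ during $[4\varepsilon,1-4\varepsilon)$. Take $V$ as the only base job, and let $\ell=100\varepsilon$.

Otherwise $p(F)>1-\varepsilon$. By (6), $F$ does not contain two disjoint sets of medium jobs that both have total length at least $\varepsilon$. Let $g$ be the longest medium job in $F$, with $p_g=0$ if there is none. The medium jobs of $F$ then have total length less than $\max\{3\varepsilon,\ p_g+\varepsilon\}$.

If $p_g\le600\varepsilon$, take the big jobs of $F$ as base jobs, and let $\ell=10^4\varepsilon$. Their total length exceeds $1-602\varepsilon>1-\ell/10$.

If $p_g>600\varepsilon$, then by (6) the big jobs of $F$ that fit beside $g$ have total length less than $\varepsilon$. Take $g$ and the other big jobs of $F$ as base jobs, and let $\ell=100\varepsilon$. No two of them fit together, and their total length exceeds $1-3\varepsilon$. Since $p_g<1-4\varepsilon$, one of them is big, and therefore $q_g>1/2-\kappa$. The narrowest base job is $g$, and $p_g>6\ell$. ∎

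From time $\tau$, the algorithm runs the base jobs back to back, narrowest first. It looks for a profitable continuation at times $\ell$ and $5\ell$, and whenever a base job ends. If it has found none before time $6\ell$, it hands over at $h=6\ell$. While it runs the base jobs,
$$\operatorname{gain}(t)\ge-\alpha/2-\kappa t\ge-\kappa .$$
Since $100\varepsilon\le\ell\le0.01$, a continuation that gains an additional $\ell/15$ by time $7\ell$ is profitable.

**Lemma 3.9.** *If no profitable continuation is found, then $\nu\ge\ell/1000$. Hence Properties 3.1 hold with $h=6\ell$ and $\theta=\kappa$.*

*Proof.* The second statement follows from the first, since then $\operatorname{gain}(h)+\nu\ge9\kappa$. For the first, we need a way to use the capacity beside the base jobs. For a set $Q$ of jobs, put
$$w(Q)=\sum_{j\in Q}q_j\min\{p_j,\ell\}.$$

**Claim.** *Suppose the base jobs leave capacity $y\ge0.45$ free during $[5\ell,6\ell)$. Let $Q$ be a set of unstarted non-base jobs that are released by time $5\ell$ and have width at most $y$. If $w(Q)\ge\ell/5$, there is a profitable continuation at time $5\ell$.*

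To prove the claim, let $Q'$ consist of the jobs of $Q$ that are wider than $y/2$. If $w(Q')\ge\ell/15$, run them one after another. By time $6\ell$ this adds area at least $\min\{w(Q'),\ y\ell/2\}\ge\ell/15$.

Otherwise $w(Q\setminus Q')\ge2\ell/15$. Apply list scheduling to $Q\setminus Q'$ within capacity $y$. If some job waits for $\ell/2$ time units, the added area is at least $y\ell/4\ge\ell/15$. If not, every job $j$ runs for at least $\min\{p_j,\ell/2\}$ before time $6\ell$, which again adds at least $\ell/15$. This proves the claim.

Now assume $\nu<\ell/1000$. Call a time *covered* if $\sigma^*$ runs a base job at that time. Let $X$ be a set of covered times with $|X|=0.9\ell$, and let $Q(X)$ be the set of non-base jobs that $\sigma^*$ runs at some time in $X$. These jobs fit beside a base job, so they are not wide and the algorithm has not started them. Their area within $X$ is at least $0.45\cdot0.9\ell-\nu$. Hence
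$$w(Q(X))\ge0.4\ell.\tag{7}$$

**Case 1:** the algorithm runs a single base job $J$ throughout $[4\ell,6\ell)$. The base jobs narrower than $J$ have total length at most $4\ell$. So there is a set $X\subseteq[0,5\ell)$ of measure $0.9\ell$ on which $\sigma^*$ runs base jobs at least as wide as $J$. The jobs of $Q(X)$ are released by time $5\ell$ and have width at most $1-q_J$. By (7) and the claim, there is a profitable continuation, a contradiction.

**Case 2:** a base job ends at a time $t\in(4\ell,6\ell)$. By Lemma 3.8, all base jobs then have width in $(1/2,1/2+\kappa]$. Choose sets $X_1\subseteq[0,\ell)$ and $X_2\subseteq[3\ell,4\ell)$ of covered times, each of measure $0.9\ell$.

The sets $Q(X_1)$ and $Q(X_2)$ contain no big job. By the claim with $y=1/2-\kappa$, the narrow jobs contribute less than $\ell/5$ to $w(Q(X_i))$. So by (7), the set $Q_i$ of medium jobs in $Q(X_i)$ has $w(Q_i)\ge0.2\ell$, and therefore $p(Q_i)\ge0.4\ell$.

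If $Q_1$ and $Q_2$ are disjoint, run them as two parallel sequences from time $t$, when all machines are free. This gives $u>2/3$ for $0.4\ell$ time units and gains $\ell/15$, a contradiction.

Otherwise, some medium job $j$ lies in both sets. It is released by time $\ell$, and $\sigma^*$ runs it throughout $[\ell,3\ell)$. So base jobs of total length at least $1.9\ell$ fit beside $j$. The algorithm runs the narrowest base jobs first, so every base job that it starts before time $1.9\ell$ fits beside $j$. Starting $j$ at time $\ell$ adds area at least $0.3\ell$ by time $1.9\ell$. This is a profitable continuation at time $\ell$, again a contradiction. ∎

*Proof of Theorem 1.2.* No job starts before time $\alpha$. The opening either completes all jobs by time $2-\alpha$ (Lemma 3.7), or establishes Properties 3.1 through Lemma 3.6, a profitable continuation, or Lemma 3.9. In the latter case Lemma 3.5 applies. ∎

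## 4 Extension to an Unknown Makespan

We now return to unscaled time. Put
$$K=10^{16}=\frac{10}{\alpha},\qquad\gamma=\frac1{K(K+1)},\qquad\pi=\frac\gamma{10}.$$

We start from the batching method of [10], combined with the waiting rule of the Smartstart algorithm of Ascheuer, Krumke and Rambau [1].

**Algorithm 2 (Batching).** Suppose that at time $t$ no batch is running and some jobs are waiting. Let $M$ be their optimal makespan, ignoring release dates. If $M\le Kt$, run an optimal schedule of these jobs as the next batch. Otherwise wait.

Let batch $i$ start at time $t_i$ and have length $M_i$. Then $M_i\le Kt_i$ and $M_i\le\mathrm{OPT}$. Call the batch *delayed* if $M_i=Kt_i$. If batch $i$ is delayed and $i'<i$, then
$$M_i=Kt_i\ge KM_{i'}.\tag{8}$$

**Lemma 4.1.** *The makespan $C^{\mathrm B}$ of Algorithm 2 is at most $2\,\mathrm{OPT}$. If $C^{\mathrm B}>(2-\gamma/2)\mathrm{OPT}$, then a delayed batch exists, and the last delayed batch $i$ satisfies $(1+\gamma)M_i>\mathrm{OPT}$.*

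*Proof.* Suppose batch $i$ is not delayed. Then either all its jobs are released at $t_i$, or $t_i=t_{i-1}+M_{i-1}\le(K+1)t_{i-1}$, since otherwise a batch would have started earlier. In both cases its jobs are released at time $t_i/(K+1)$ or later. Hence
$$\mathrm{OPT}\ge M_i+\frac{t_i}{K+1}\ge(1+\gamma)M_i.\tag{9}$$

Let $b$ be the last batch. If it is delayed, then $C^{\mathrm B}\le(1+1/K)\mathrm{OPT}$. If all its jobs are released at $t_b$, then $C^{\mathrm B}\le\mathrm{OPT}$. Otherwise it directly follows batch $b-1$, and its jobs are released after $t_{b-1}$. So
$$C^{\mathrm B}=t_{b-1}+M_{b-1}+M_b\le\mathrm{OPT}+M_{b-1}\le2\,\mathrm{OPT}.$$
If $C^{\mathrm B}>(2-\gamma/2)\mathrm{OPT}$, we are in this last case and $(1+\gamma)M_{b-1}>\mathrm{OPT}$. By (9), batch $b-1$ is delayed, while batch $b$ is not. ∎

Thus batching is either better than 2 by a constant, or it reveals $\mathrm{OPT}$ up to a factor $1+\gamma$ at a very early time. The final algorithm occasionally bets on the second possibility.

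**Algorithm 3 (Randomized algorithm).** Simulate Algorithm 2 and maintain a shift $\Delta$, initially 0. When the simulation starts batch $i$, do the following.

1. If the batch is delayed, toss an independent coin that shows heads with probability $\pi$. On heads:
   - Put $T_i=(1+\gamma)M_i$ and call the algorithm of Theorem 1.2 with $T=T_i$.
   - Pass it the jobs that are not in earlier batches, in order of release. Stop passing jobs as soon as the next one would raise their optimal makespan above $T_i$.
   - Set $\Delta=2T_i$.
2. Execute batch $i$ from time $t_i+\Delta$, using the present value of $\Delta$ and leaving out jobs that are complete by then.

*Proof of Theorem 1.1.* We first check feasibility. By Theorem 1.2, a call for batch $i$ uses the machines only during $[\alpha T_i,2T_i)$. By (8), the previous shift is at most $2T_i/K$. So all earlier batches and calls end by time
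$$t_i+\frac{2T_i}K\le\frac{3T_i}K<\alpha T_i .$$
Batch $i$ and all later batches start after $2T_i$. The shift never decreases, so the batches do not overlap each other.

The makespan $C$ of Algorithm 3 is at most $C^{\mathrm B}$ plus the final shift. By (8), the lengths of the delayed batches grow geometrically. So the final shift has expectation at most
$$2\pi(1+\gamma)\sum_{i\text{ delayed}}M_i\le3\pi\,\mathrm{OPT}.$$

**Case 1:** $C^{\mathrm B}\le(2-\gamma/2)\mathrm{OPT}$. Then
$$\mathbb E[C]\le(2-\gamma/2+3\pi)\mathrm{OPT}=(2-\gamma/5)\mathrm{OPT}.$$

**Case 2:** $C^{\mathrm B}>(2-\gamma/2)\mathrm{OPT}$. Let $i$ be the last delayed batch. By Lemma 4.1, $\mathrm{OPT}<T_i\le(1+\gamma)\mathrm{OPT}$.

If the coin for batch $i$ shows heads, all remaining jobs are passed to the call. Then
$$C\le(2-\alpha)(1+\gamma)\mathrm{OPT}\le(2-0.9\alpha)\mathrm{OPT}.$$
If it shows tails, then $C\le2\,\mathrm{OPT}+\Delta$, where $\Delta$ depends only on the earlier coins. By (8), its expectation is at most $3\pi\,\mathrm{OPT}/K=0.3\,\pi\alpha\,\mathrm{OPT}$. Altogether,
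$$\mathbb E[C]\le(2-0.9\,\pi\alpha+0.3\,\pi\alpha)\mathrm{OPT}=(2-0.6\,\pi\alpha)\mathrm{OPT}.$$

Both $\gamma/5$ and $0.6\,\pi\alpha$ exceed $10^{-49}$. ∎

## 5 Open Questions

Randomization enters only in Section 4. Can a deterministic algorithm beat 2 without knowing a bound on the makespan? It would also be interesting to beat 2 in polynomial time. Our proof needs optimal offline schedules for the batches and for the replays of $\sigma^*$.

The optimal competitive ratio remains unknown, and we expect it to be far below our bound. Finally, the replays rely on the machines being interchangeable. They do not carry over to contiguous jobs (strip packing) or to the multiple cluster problem studied in [3, 6], for which the same question can be asked.

## References

[1] N. Ascheuer, S. O. Krumke, J. Rambau. Online dial-a-ride problems: Minimizing the completion time. *STACS 2000*.

[2] B. Chen, A. P. A. Vestjens. Scheduling on identical machines: How good is LPT in an on-line setting? *Operations Research Letters* 21, 1997.

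[3] B. Edler, K. Jansen, F. Ohnesorge, L. Pirotton. Improved approximation algorithms for parallel task scheduling and multiple cluster scheduling. *SPAA 2026*; arXiv:2607.00878.

[4] M. R. Garey, R. L. Graham. Bounds for multiprocessor scheduling with resource constraints. *SIAM Journal on Computing* 4, 1975.

[5] K. Jansen. A (3/2+ε) approximation algorithm for scheduling moldable and non-moldable parallel tasks. *SPAA 2012*.

[6] K. Jansen, M. Rau. Linear time algorithms for multiple cluster scheduling and multiple strip packing. *Euro-Par 2019*.

[7] B. Johannes. Scheduling parallel jobs to minimize the makespan. *Journal of Scheduling* 9, 433–452, 2006.

[8] E. Naroska, U. Schwiegelshohn. On an on-line scheduling problem for parallel jobs. *Information Processing Letters* 81, 2002.

[9] J. Sgall, G. J. Woeginger. Multiprocessor jobs, preemptive schedules, and one-competitive online algorithms. *WAOA 2014*.

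[10] D. B. Shmoys, J. Wein, D. P. Williamson. Scheduling parallel machines on-line. *SIAM Journal on Computing* 24, 1995.
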